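\documentclass[reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dyn}[1]{\mathsf{#1}}
\newcommand{\e}{\varepsilon}

\title{Symmetric Lagrangian fillings for folded cluster patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the Legendrian link of any plane curve singularity, and for any tripod link, we realize every group of automorphisms of every quiver in the cluster pattern by symplectic or antisymplectic maps of $\C^2$. We then construct an invariant exact Lagrangian filling for each seed of the folded pattern, whether its type is finite or infinite. A symmetry that fixes two vertices of the quiver cannot be symplectic. Hence the foldings $\dyn C_n$, $n\ge3$, and $\dyn F_4$ in Casals's $\dyn{BCFG}$ conjecture are not realized by any symplectic involution.
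\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Backgrounds}
Casals conjectured that the exact Lagrangian fillings of a Legendrian link of type $\dyn{ADE}$ correspond to the seeds of the cluster pattern of that type \cite[Conjecture~5.1]{Cas22}. He also proposed a symmetric version \cite[Conjecture~5.4]{Cas22}. There, fillings of the links of type $\dyn A_{2n-1}$, $\dyn D_{n+1}$, $\dyn E_6$ and $\dyn D_4$ that are invariant under a symplectic action of $\Z/2\Z$ or $\Z/3\Z$ should be governed by the folded patterns $\dyn B_n$, $\dyn C_n$, $\dyn F_4$ and $\dyn G_2$.

An, Bae and Lee \cite{ABL21} obtained the lower bound in type $\dyn{ADE}$ from the $N$-graphs of Casals and Zaslow \cite{CZ22}; see also Hughes \cite{Hug23} for type $\dyn D$. They also produced a symmetric $N$-graph for each seed of type $\dyn{BCFG}$, and later treated affine types \cite{ABL22}. In types $\dyn C_n$ and $\dyn F_4$, the symmetry used in \cite{ABL21} cuts an $N$-graph into sectors and reglues them, so it is not given as a map of the ambient space. The later paper uses a conjugation instead. Hughes and Roy \cite{HR25} studied foldings through twist-spun Legendrian surfaces.

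Without symmetry, Casals and Gao \cite{CG24} constructed a filling for every seed of every positive braid. The upper bound is known for the unknot \cite{EP96} and the Hopf link \cite{Tho25}; see \cite{Cas26} for a recent account of the conjectures.

The symmetric constructions in \cite{ABL21,ABL22} rest on the combinatorics of finite and affine root systems. The construction in \cite{CG24} removes excess intersections of curves one at a time and takes no account of symmetry. This leaves two questions. Which symmetries of a cluster pattern come from maps of $\C^2$? Do they have an invariant filling for each folded seed?

\subsection{The results}
Let $\Lambda_\beta$ be the Legendrian rainbow closure of a positive braid word $\beta$ on $N$ strands, and put $\delta=\sigma_1\cdots\sigma_{N-1}$. We consider two families of words:
\begin{enumerate}
\item[(a)] the words $\beta=\delta^3\beta'$, where $N\ge3$ and $\beta'$ is any positive word;
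\item[(b)] the words whose quiver is a \emph{tripod}, that is, a tree with at least two vertices, no vertex of degree greater than three, and at most one vertex of degree three.
\end{enumerate}
A plane curve singularity of multiplicity $N$ has a positive braid containing the full twist $\delta^N$. So the two families contain the links of all plane curve singularities other than the node. They also contain the tripod links of \cite{ABL21} with at least two cycles.

A \emph{$G$-mutation} is the mutation at all vertices of a $G$-orbit that contains no arrow.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:A}
Let $\beta$ be as in \textup{(a)} or \textup{(b)}. Let $\Sigma$ be any seed in its cluster pattern, and let $G$ be any group of automorphisms of the quiver of $\Sigma$. Then $G$ acts on $(\C^2,\Lambda_\beta)$ by symplectic and antisymplectic maps so that every seed obtained from $\Sigma$ by $G$-mutations comes from a $G$-invariant embedded exact Lagrangian filling.

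In particular, if the quiver is globally foldable, there are at least as many pairwise non-Hamiltonian-isotopic $G$-invariant fillings as there are seeds in the folded pattern.
\end{theorem}

The antisymplectic maps cannot be avoided.

\begin{theorem}[Theorem~\ref{thm:BCFG}]\label{thm:B}
The foldings $\dyn B_n$ and $\dyn G_2$ are realized by symplectic actions, and $\dyn C_n$ and $\dyn F_4$ by antisymplectic involutions. For $\dyn C_n$ with $n\ge3$ and for $\dyn F_4$, no symplectic involution induces the folding automorphism on any invariant filling. The link of type $\dyn E_6$ has no filling at all that is invariant under a symplectic involution preserving the orientation of the link.
\end{theorem}

Thus in types $\dyn C$ and $\dyn F$, the expected correspondence with folded seeds requires a change in the definition of a symmetric filling. We prove no upper bound apart from the nonexistence statements in Theorem~\ref{thm:B}. In particular, we do not prove the $\dyn{ADE}$ conjecture or the corrected $\dyn{BCFG}$ conjecture.

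We work with the curve configurations of Shende, Treumann and Williams \cite{STW16}, and add two ingredients. The first is a rigidity theorem: for our braids, the quiver determines the curves up to reversing all of them at once (Theorem~\ref{thm:rigid}). This turns quiver automorphisms into maps of $\C^2$, and the reversal accounts for the antisymplectic ones. The polygons in the proof are those that define the potential in \cite{CG24}.

The second is an equivariant form of the theorem of Casals and Gao, valid for every positive braid (Theorem~\ref{thm:equiv}). We show that after a disk surgery, curve shortening is a Legendrian isotopy of the conormal lifts. Being canonical, it respects every symmetry. Straightening curves to geodesics between surgeries was used on the flat torus in \cite{STW16}. The use of curve shortening to minimize intersections goes back to \cite{Gra89,Ang91,HS94}.

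\section{Legendrians and curve configurations}

\subsection{Geometric setup}
Let $\lambda$ be the standard Liouville form on $\C^2$ and $\omega=d\lambda$. A \emph{filling} is a connected, oriented, embedded exact Lagrangian surface that is cylindrical over a Legendrian link at infinity. We often truncate it to a compact surface. A \emph{symmetry} is a diffeomorphism $g$ of $\C^2$ with $g^*\omega=\e(g)\omega$ everywhere and $g^*\lambda=\e(g)\lambda$ near infinity, where $\e(g)=\pm1$.

A \emph{compressing disk} for a filling $L$ is an embedded Lagrangian disk $D$ with $D\cap L=\partial D$ that is nowhere tangent to $L$. The normal bundle of $L$ is $T^*L$, so $D$ determines a coorientation of $\partial D$. This gives $\partial D$ an orientation and a Legendrian lift to the cosphere bundle $S^*L$. A \emph{compressing system} is a family of such disks with disjoint interiors and disjoint Legendrian lifts, whose boundaries $\gamma_i$ form a basis of $H_1(L;\Z)$.

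A symmetry $g$ preserving $L$ acts on $T^*L$ as $\e(g)$ times the cotangent lift of $g|_L$. If it preserves the orientation of $L$ and permutes the disks, then
\begin{equation}\label{eq:sign}
g(\gamma_i)=\e(g)\,\gamma_{g(i)}.
\end{equation}

\subsection{Curve configurations}
A \emph{configuration} $\cC$ is a compact connected oriented surface $L$ with nonempty boundary, together with labelled isotopy classes of oriented simple closed curves $\gamma_i$ forming a basis of $H_1(L;\Z)$. Its quiver has $\max(b_{ij},0)$ arrows from $i$ to $j$, where $b_{ij}=\gamma_i\cdot\gamma_j$. We always assume that the quiver is connected and has at least two vertices. An isomorphism of configurations is an orientation-preserving diffeomorphism matching the labelled oriented curves. The \emph{reverse} $\overline\cC$ has every curve reversed, and has the same quiver.

We call $\cC$ \emph{tight} if $\gamma_i$ and $\gamma_j$ have geometric intersection number $|b_{ij}|$ for all $i\ne j$. The \emph{mutation} $\mu_k$ of a tight configuration reverses $\gamma_k$. It replaces each $\gamma_j$ with $b_{kj}>0$ by its image under the Dehn twist along $\gamma_k$, in the class $\gamma_j+b_{kj}\gamma_k$. This mutates the quiver and commutes with reversal. Moreover $\mu_k^2\cC\cong\cC$ whenever it is defined. We call $\cC$ \emph{nondegenerate} if it and all its iterated mutations are tight.

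Let $W(\cC)$ be obtained from $T^*L$ by attaching Weinstein handles along the Legendrian lifts of the hyperbolic geodesics representing the $\gamma_i$. The extended cores form a compressing system for $L$.

\subsection{Brick quivers}
A \emph{brick} in row $i$ of $\beta$ is a pair of consecutive occurrences of $\sigma_i$. The quiver $\Q_\beta$ has the bricks as vertices. There is an arrow from each brick to the next one in its row. If two bricks in adjacent rows have alternating endpoints, there is an arrow from the one that ends later to the other. We assume that every $\sigma_i$ occurs in $\beta$.

Drawing the rows horizontally makes $\Q_\beta$ a plane quiver. Each bounded face is an oriented cycle without chords. It consists of a path in one row and a single vertex in an adjacent row.

We use the following known results.

\begin{theorem}\label{thm:known}
Suppose that $\Q_\beta$ is connected and has at least two vertices.
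\begin{enumerate}
\item \textup{\cite[Theorem~1.1]{CG24}} The link $\Lambda_\beta$ has a filling with a compressing system whose configuration $\cC_\beta$ is nondegenerate and has quiver $\Q_\beta$.
\item \textup{\cite[\S1.1]{STW16}, \cite[\S1]{CG24}} Surgery along a disk of the system mutates the configuration and the cluster seed attached to the filling. Fillings with different seeds are not Hamiltonian isotopic.
\item \textup{\cite[Remark~1.2]{CG24}, \cite[Theorem~1.1]{Cas22}, \cite[\S1.1]{STW16}} The filling and its disks form a skeleton of $(\C^2,\Lambda_\beta)$, and this persists under mutation. That is, if $\cC$ is an iterated mutation of $\cC_\beta$, then the completion of $(W(\cC),\partial L)$ is identified with $(\C^2,\Lambda_\beta)$, and $L$ becomes a filling with the corresponding seed.
\end{enumerate}
\end{theorem}

\section{Cluster algebras}

Let a finite group $G$ act on a quiver $\Q$ by automorphisms. If an orbit $I$ contains no arrow, then the mutations $\mu_k$, $k\in I$, commute. Their product $\mu_I$ is the $G$-mutation at $I$, and $G$ also acts on $\mu_I\Q$.

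The quiver is \emph{$G$-admissible} if no orbit contains an arrow and $b_{ij}b_{g(i)j}\ge0$ for all $i,j,g$. It is \emph{globally foldable} if it stays $G$-admissible under all sequences of $G$-mutations. In this case the skew-symmetrizable matrix $b_{IJ}=\sum_{i\in I}b_{ij}$, $j\in J$, defines the \emph{folded pattern}. Identifying the variables in each orbit maps the seeds reached by $G$-mutations onto the seeds of the folded pattern \cite[\S4.4]{FWZ}. So the former are at least as many as the latter.

The bipartite Dynkin quivers are globally foldable, with the following data \cite[Chapters~4--5]{FWZ}. The third row gives the number of vertices fixed by a generator of $G$. It is the same in every seed reached by $G$-mutations.
\[
\begin{array}{c|cccc}
\text{folding}&\dyn A_{2n-1}\leadsto\dyn B_n&\dyn D_{n+1}\leadsto\dyn C_n&\dyn E_6\leadsto\dyn F_4&\dyn D_4\leadsto\dyn G_2\\ \hline
G&\Z/2\Z&\Z/2\Z&\Z/2\Z&\Z/3\Z\\
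\text{fixed vertices}&1&n-1&2&1\\
\text{folded seeds}&\binom{2n}{n}&\binom{2n}{n}&105&8
\end{array}
\]

\section{Curve configurations and seeds}

\begin{theorem}\label{thm:rigid}
Let $\beta$ be as in \textup{(a)} or \textup{(b)}, and let $\Q$ be mutation equivalent to $\Q_\beta$. If $\cC$ and $\cC'$ are nondegenerate configurations with quiver $\Q$, then $\cC'\cong\cC$ or $\cC'\cong\overline\cC$.
\end{theorem}

Mutation is invertible up to isomorphism and commutes with reversal. So it is enough to treat $\Q=\Q_\beta$. Then any two curves meet at most once. Throughout this section the curves are in minimal position and have no triple points.

\subsection{Polygons}
Let $f=(1\to2\to\cdots\to m\to1)$ be an oriented cycle of simple arrows without chords. The curve $\gamma_i$ has two arcs from $\gamma_{i-1}\cap\gamma_i$ to $\gamma_i\cap\gamma_{i+1}$, one running forwards and one backwards. The forward arcs form an embedded loop $P^+(f)$, and the backward arcs form $P^-(f)$. Their homology classes differ by $\sum\gamma_i\ne0$, so at most one of them bounds a disk.

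\begin{lemma}\label{lem:polygon}
In a nondegenerate configuration, one of $P^\pm(f)$ bounds a disk $D$ with convex corners. If $x\notin f$ and $\gamma_x$ meets $\partial D$, then $x$ has at least two neighbours in $f$.
\end{lemma}

\begin{proof}
Choose one of the two arcs on each $\gamma_i$, and suppose that the resulting loop bounds a disk. At a reflex corner, the unused arc of a curve would enter the disk and could not leave it. That curve would be null-homotopic, which is impossible. So all corners are convex.

Mutate at $2$. The new curve $\gamma_3'$ is the oriented resolution of $\gamma_2\cup\gamma_3$. If $m\ge4$, then $\gamma_1,\gamma_3',\gamma_4,\dots,\gamma_m$ form a cycle of the same kind of length $m-1$. Its loops $P^\pm$ are homotopic to $P^\pm(f)$, so we conclude by induction.

If $m=3$, then $\gamma_3'$ meets $\gamma_1$ twice with opposite signs. By tightness the two curves bound a bigon. Hence some loop made of one arc from each of $\gamma_1,\gamma_2,\gamma_3$ bounds a disk, and it turns the same way at all three corners. It turns left between two forward or two backward arcs, and right otherwise. Three arcs cannot alternate cyclically, so the loop is $P^+(f)$ or $P^-(f)$.

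Finally, a curve that enters $D$ must leave it, and it meets each $\gamma_i$ at most once.
\end{proof}

\subsection{Planar position}
Let $\Q$ be a plane quiver whose bounded faces are cycles as above. The crossings cut each curve into \emph{edges}.

\begin{definition}
The curves are in \emph{planar position} if the following hold.
\begin{enumerate}
\item[(P1)] The crossings occur along $\gamma_i$ in the counterclockwise order of the arrows at $i$. The edges of $\gamma_i$ then correspond to the corners of $\Q$ at $i$.
\item[(P2)] For each bounded face $f$, the edges corresponding to its corners bound a disk $D_f$ whose interior misses all the curves.
\end{enumerate}
An edge is \emph{free} if its corner lies in the unbounded face.
\end{definition}

The loop in (P2) is $P^+(f)$ if $f$ is clockwise, and $P^-(f)$ otherwise. We denote this loop by $P(f)$, also when the curves are not yet known to be in planar position.

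\begin{lemma}\label{lem:planar}
Two configurations in planar position with the same plane quiver are isomorphic.
\end{lemma}

\begin{proof}
The cyclic orders and the signs of the crossings determine a regular neighbourhood of $\bigcup\gamma_i$. Add the disks $D_f$ to get a subsurface $S$, which is also determined by $\Q$. If $\Q$ has $n$ vertices, then Euler's formula gives $\chi(S)=1-n=\chi(L)$. The map $H_1(S)\to H_1(L)$ is onto, so it is an isomorphism.

No component of $L\setminus S$ is a disk. Otherwise its boundary would be null-homologous in $S$, so $\partial S$ would be connected and $L$ would be closed. Hence all components are annuli. None of them has both boundary circles on $S$, because $H_1(S)\to H_1(L)$ is onto. So they are collars of $\partial L$.
\end{proof}

It remains to put the curves of $\cC$ or of $\overline\cC$ in planar position. For a tripod, (P2) is empty and (P1) is a condition only at the vertex of degree three. It holds for $\cC$ or for $\overline\cC$.

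Now let $\beta=\delta^3\beta'$. The bricks of $\delta^3$, listed row by row, form a strip of triangles $x_1,\dots,x_{2N-2}$ in which $x_t$ is adjacent to $x_{t-1}$ and $x_{t-2}$. We list these bricks first, and then the remaining bricks in the order of their right endpoints.

\begin{lemma}\label{lem:bricks}
Let $v$ be a brick after $x_4$, and let $\Q'$ be the plane quiver on the earlier bricks. Then $v$ has a neighbour $u\in\Q'$ that is not a cut vertex of $\Q'$, and at most two further neighbours. Each further neighbour $p$ gives one new bounded face $f=(p,b_1,\dots,b_r=u,v)$, and the following hold.
\begin{enumerate}
\item The vertex $b_1$ has a neighbour $b_0\notin f$ with no other neighbour in $f$.
\item Either $p$ has one unbounded corner in $\Q'$, or it has two, separated by the arrow to a vertex $p^+\notin f$ with no other neighbour in $f$.
\item If two neighbours of $v$ lie on a common bounded face of $\Q'$, then they are $u$ and some $p$ with $r=1$.
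\end{enumerate}
\end{lemma}

\begin{proof}
For $v=x_t$, take $u=b_1=x_{t-2}$, $p=x_{t-1}$ and $b_0=x_{t-4}$.

Let $v$ be a later brick, in row $i$, and let $u$ be its predecessor in that row. There is a further neighbour $p$ in an adjacent row exactly when the letter of that row occurs between the endpoints of $v$. Then $p$ is the brick of that row containing the left endpoint of $v$, and $b_1$ is the brick of row $i$ containing the left endpoint of $p$. Because of the prefix $\delta^3$, these bricks exist and $b_1$ is not first in its row. Its predecessor $b_0$ satisfies (1).

By induction, $\Q'$ is a $2$-connected graph with a pendant path, possibly empty, at the right end of each row. The pendant bricks have no neighbours in other rows. This gives (2), with $p^+$ the first brick of a pendant path. It also shows that $u$, being last in its row, is not a cut vertex.

Bounded faces lie between two adjacent rows. A bounded face of $\Q'$ that contains $p$ and a brick of row $i$ has $b_1$ as its only brick in row $i$. This gives (3).
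\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
We put the curves in planar position one at a time.

\emph{The first four curves.} Lemma~\ref{lem:polygon} gives two triangles with a corner at $o=\gamma_{x_2}\cap\gamma_{x_3}$. They occupy the same quadrant at $o$ or opposite quadrants. In the first case they are nested, because $\gamma_{x_1}$ and $\gamma_{x_4}$ are disjoint. We then push the third side of the inner triangle across $o$. So we may assume that the quadrants are opposite.

The curve $\gamma_{x_4}$ does not cross the triangle of $\gamma_{x_1}$, since both loops $P^\pm(x_2,x_3,x_4)$ would then bound disks. The same holds with $x_1$ and $x_4$ exchanged. After reversing all curves if necessary, the four curves are in planar position.

\emph{Adding a curve.} Suppose that the curves of $\Q'$ are in planar position. Remove innermost bigons until $\gamma_v$ is in minimal position with all of them.

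Suppose that $\gamma_v$ crosses some $D_{f'}$. By Lemma~\ref{lem:bricks}(3), it cuts off the corner at $\gamma_u\cap\gamma_p$. Push it across this point. The arrow between $u$ and $p$ borders the unbounded face of $\Q'$ on its other side, so $\gamma_v$ now crosses $\gamma_u$ and $\gamma_p$ on free edges. We may therefore assume that $\gamma_v$ crosses only free edges. In particular, it crosses the unique free edge of $\gamma_u$, and the old disks are untouched. If $u$ is the only neighbour of $v$, we are done.

Otherwise let $f$ be a new face, and let $D$ be its disk from Lemma~\ref{lem:polygon}. The side of $P(f)$ on $\gamma_{b_1}$ is a single edge. So the side of the other loop on $\gamma_{b_1}$ contains the crossing with $\gamma_{b_0}$. By Lemmas~\ref{lem:polygon} and~\ref{lem:bricks}(1), that loop cannot be $\partial D$. Thus $\partial D=P(f)$.

The side of $D$ on $\gamma_p$ leaves $\gamma_p\cap\gamma_{b_1}$ along the free edge whose corner contains $v$. If $\gamma_v$ did not cross this edge, the side would contain the crossing with $\gamma_{p^+}$. Lemmas~\ref{lem:polygon} and~\ref{lem:bricks}(2) exclude this.

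So (P1) holds on all the old curves, and the sides of $D$ on them are single edges. A curve entering $D$ through the side on $\gamma_v$ could not leave. Hence the interior of $D$ misses all the curves, which is (P2), and the side on $\gamma_v$ is also a single edge. Since $\gamma_v$ has at most three crossings, this gives (P1) for $\gamma_v$.

The induction is complete, and Lemma~\ref{lem:planar} finishes the proof.
\end{proof}

\subsection{Quiver automorphisms and symmetries}
Let $O(2)$ act on $T^*\R^2=\C^2$ as follows. Rotations act by their cotangent lifts, and reflections by minus their cotangent lifts. Thus reflections are antisymplectic.

\begin{proposition}\label{prop:action}
Let $\beta$, $\Sigma$ and $G$ be as in Theorem~\ref{thm:A}. Then $G$ acts on $(\C^2,\Lambda_\beta)$ by symmetries. The action preserves an oriented filling $L$ with seed $\Sigma$, and it permutes the disks of a compressing system for $L$ as $G$ permutes the vertices. The boundary curves are geodesics for an invariant hyperbolic metric.
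\end{proposition}

\begin{proof}
Let $\cC$ be a configuration for $\Sigma$ obtained by mutating $\cC_\beta$. Let $\widetilde G$ be the group of orientation-preserving mapping classes $\varphi$ of $L$, not required to fix the boundary, for which there are $g\in G$ and a sign $\e$ with $\varphi(\gamma_i)=\e\gamma_{g(i)}$ for all $i$. Relabelling $\cC$ by $g$ gives a nondegenerate configuration with the same quiver. So $\widetilde G\to G$ is onto, by Theorem~\ref{thm:rigid}.

The curves fill $L$, because their union is connected and they span $H_1(L)$. A mapping class fixing each oriented curve therefore has finite order, by the Alexander method \cite[\S2.3]{FM12}. It acts trivially on $H_1(L)$, so its Lefschetz number is $1-b_1(L)<0$. A nontrivial orientation-preserving map of finite order has nonnegative Lefschetz number. Hence the class is trivial, and the kernel of $\widetilde G\to G$ has order at most two.

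If the kernel is trivial, then $\widetilde G\cong G$. Otherwise the subgroup with $\e=1$ maps isomorphically to $G$. In either case $G$ lifts to $\widetilde G$. By Nielsen realization \cite{Ker83}, it acts on $L$ by hyperbolic isometries.

Let $g$ act on $T^*L$ by $\e(g)$ times the cotangent lift. This action permutes the Legendrian lifts of the geodesics. The stabilizer of $\gamma_i$ acts on a collar of $\gamma_i$ by $(\theta,s)\mapsto(\e\theta+\theta_0,\e s)$. This matches the $O(2)$-action above on the Weinstein handle, so the handles can be attached equivariantly. Now apply Theorem~\ref{thm:known}(3).
\end{proof}

\section{Symmetric Lagrangian fillings}

\begin{theorem}\label{thm:equiv}
Let a finite group $G$ act on $\C^2$ by symmetries, preserving an oriented filling $L$ and a compressing system for it. Suppose that the boundary curves are transverse and in minimal position, and that their configuration is nondegenerate. Then every sequence of $G$-mutations is realized by disk surgeries, through $G$-invariant fillings with $G$-invariant compressing systems.
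\end{theorem}

By Theorem~\ref{thm:known}(1), nondegeneracy holds for the fillings of Casals and Gao, for any positive braid. The proof alternates between an equivariant surgery and an equivariant isotopy of the disks.

\subsection{Equivariant disk surgery}
We describe the surgery of \cite{Yau17,STW16} in a form that has the required $O(2)$-symmetry. On $T^*\R^2=\C^2$, with $z_j=x_j+ip_j$, put
\[
w=z_1^2+z_2^2,\qquad y=x_1p_2-x_2p_1.
\]
The function $y$ generates the rotations, and $(w,y)$ is the quotient map by them. Away from the origin it is a circle bundle, with Euler number $\pm1$ on a sphere around the origin. Reflections act by $(w,y)\mapsto(\bar w,y)$. Each level of $y$ gives a reduced area form on the $w$-plane.

The unit disk $D\subset\R^2$ lies over $[0,1]\times\{0\}$. The conormal bundle of $\partial D$ lies over a curve in the level $y=0$ through $w=1$.

Let $V$ be a thin disk neighbourhood of $[0,1]$, invariant under conjugation, and let $U=\{w\in V,\ |y|<\eta\}$ for small $\eta$. The conormal bundle meets $U$ in an annulus $A_0$ over an arc $\ell_0$. Choose a conjugation-invariant arc $\ell_1\subset V$ with these properties:
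\begin{itemize}
\item it agrees with $\ell_0$ near the ends;
\item it meets the real axis once, at a negative number $w_1$;
\item the signed reduced area between $\ell_0$ and $\ell_1$ is zero.
\end{itemize}
Let $A_1$ be the annulus over $\ell_1\times\{0\}$, and let $D'$ be the disk over $[w_1,0]\times\{0\}$. Both are Lagrangian and $O(2)$-invariant. Replacing $A_0$ by $A_1$ is the disk surgery. It preserves exactness, by the area condition.

\begin{lemma}\label{lem:local}
For each sign there is an $O(2)$-equivariant symplectomorphism $\Phi_\pm$ of $U\cap\{\pm y>0\}$, equal to the identity near $\{w\in\partial V\}$ and near $\{|y|=\eta\}$, with the following property. Near $A_0$ it agrees with an equivariant symplectomorphism $\Psi_\pm$ from a neighbourhood of $A_0$ to a neighbourhood of $A_1$, which takes $A_0$ to $A_1$. The restrictions of $\Psi_+$ and $\Psi_-$ to $A_0$ differ by one Dehn twist.
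\end{lemma}

\begin{proof}
Every isotopy class of diffeomorphisms $A_0\to A_1$ that are the identity near the ends has an $O(2)$-equivariant representative. By the equivariant Weinstein theorem, it extends to an equivariant symplectomorphism $\Psi$ of neighbourhoods, still the identity near the ends. This map preserves $y$.

For small $y$, choose an arc $c_y$ in that level, running near $A_0$ from one end to the other. The form $\Psi^*\lambda-\lambda$ is closed, and the area condition says that its integral along $c_y$ is zero. For $y\ne0$ the level is a trivial circle bundle over $V$. Let $n_\pm$ be the winding number of the loop $\Psi(c_y)-c_y$ around the fibre, according to the sign of $y$.

By Stokes' theorem, the signed reduced area between the projections of $c_y$ and $\Psi(c_y)$ is $2\pi n_\pm y$, up to sign. The projected loop goes once around $w=0$, so $n_+$ and $n_-$ differ by one. Composing $\Psi$ with a Dehn twist shifts both by one. Choose $\Psi_+$ with $n_+=0$ and $\Psi_-$ with $n_-=0$.

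For small $y>0$, the map $\Psi_+$ induces an area-preserving embedding $\psi_y$ of a neighbourhood of the projected arc. It commutes with conjugation, is the identity near the ends, and preserves the area on each side of the arc. By isotopy extension and Moser's theorem, both applied equivariantly, $\psi_y$ extends to a compactly supported area-preserving diffeomorphism $\varphi_y$ of $V$ commuting with conjugation. We may take $\varphi_y$ smooth in $y\in(0,\eta)$, extending $\psi_y$ for small $y$, and equal to the identity for $y$ near $\eta$.

Write $\varphi_y$ as the time-one map of a compactly supported Hamiltonian depending smoothly on $y$ and vanishing for $y$ near $\eta$. Pull these Hamiltonians back to $U\cap\{y>0\}$, and let $\Phi_+$ be the time-one map.

Two rotation-equivariant symplectic lifts of the same reduced maps differ by a rotation through an angle depending only on $y$. So a lift is determined by being the identity near the ends. It follows that $\Phi_+$ commutes with reflections and agrees with $\Psi_+$ near $A_0$. The construction of $\Phi_-$ is the same.
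\end{proof}

Now suppose that the boundary curves of an invariant compressing system are geodesics and form a tight configuration. Let $I$ be an orbit containing no arrow. Then the disks $D_k$, $k\in I$, are disjoint.

By \eqref{eq:sign}, the stabilizer of $D_k$ acts on it as a finite subgroup of $O(2)$, in which the reflections are exactly the antisymplectic elements. The equivariant Weinstein theorem for a clean intersection identifies a neighbourhood of $D_k$ with $U$, and identifies $L\cap U$ with $A_0$.

Take $U$ thin. The other curves then cross $A_0$ transversally to its circles, and the other disks meet $U$ only near $A_0$. By tightness, all crossings of $\gamma_j$ with $\gamma_k$ have the same sign. So $D_j\cap U$ lies in $\{y\ge0\}$ or in $\{y\le0\}$, and meets $\{y=0\}$ only along its boundary.

Replace $A_0$ by $A_1$, replace $D_k$ by $D'$, and move each $D_j\cap U$ by the appropriate map $\Phi_\pm$. Use $G$ to transport this construction to the other disks of the orbit. The new disks are smooth up to the boundary, since $\Phi_\pm=\Psi_\pm$ near $A_0$. Their boundaries are embedded, their interiors are disjoint, and their Legendrian lifts are disjoint.

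We obtain an invariant filling $L'$ with an invariant compressing system. Apart from the choices made, this is the usual surgery at each $k\in I$. So its configuration is $\mu_I\cC$, by Theorem~\ref{thm:known}(2). The new curves need not be in minimal position.

\subsection{Curve shortening}
\begin{definition}
Two oriented lines in the universal cover of a surface are \emph{opposed} if their common points occur in opposite orders along them, and their directions are opposite at every point of tangency. A system of simple closed curves is \emph{opposed} if any two distinct lifts are opposed.
\end{definition}

Transverse curves in minimal position are opposed, since two lifts meet at most once.

\begin{lemma}\label{lem:opposed}
The curves on $L'$ constructed above are opposed.
\end{lemma}

\begin{proof}
The lifts of the surgery annuli cut the universal cover into pieces that form a tree. The core of such an annulus meets any other lifted curve at most once, transversally. Every other lifted curve follows a path in the tree without backtracking. In each piece it is an arc of an old geodesic, and in each annulus it is transverse to the circles.

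Take two such lifts. If their paths meet, the common part is a segment, possibly a single vertex.

Suppose first that they traverse the segment in the same direction. In each annulus along it they have crossings of the same sign, so they were moved by the same map $\Psi_\pm$. Over the segment, they are therefore the images of two geodesic arcs under a single diffeomorphism. They meet at most once, transversally.

Suppose that they traverse the segment in opposite directions. They visit its pieces and annuli in opposite orders. In each piece they meet at most once, transversally. In each annulus they are graphs over the transverse coordinate, running in opposite directions. Hence they are opposed.
\end{proof}

\begin{lemma}\label{lem:flow}
Suppose that the boundary curves of a $G$-invariant compressing system are opposed. Then an equivariant isotopy of compressing systems, keeping the filling $L$ fixed, takes them to the geodesics of an invariant hyperbolic metric.
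\end{lemma}

\begin{proof}
Choose an invariant complete hyperbolic metric with funnel ends on the interior of $L$, and run the curve shortening flow. Each curve has nonzero intersection number with another one, so it is essential and not peripheral. It stays embedded and converges smoothly to its geodesic \cite{Gra89}. The limiting geodesics are distinct, so they are transverse.

By \cite{Ang91}, two of the curves have finitely many common points at each positive time, and no new common points are created. Tangencies occur at isolated times. Just before a tangency, there are at least two crossings nearby that converge to it.

Being opposed is a $C^1$-open condition, so it holds for small times. After that, the order of the surviving crossings along each lift is preserved. The crossings that merge at a tangency therefore occur in opposite orders along the two lifts, so the two directions at the tangency are opposite. Hence the curves remain opposed, and their Legendrian lifts never meet. We get a $G$-equivariant Legendrian isotopy in $S^*L$, ending at the lifts of the geodesics.

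Generate this isotopy by functions $h_t$ on $T^*L\setminus L$ that are homogeneous of degree one and vanish over a neighbourhood of $\partial L$. By averaging, we arrange $h_t\circ g=\e(g)h_t$. Multiply $h_t$ by an invariant cutoff that equals one near $L$ and is supported in an equivariant Weinstein neighbourhood.

The resulting flow on $\C^2\setminus L$ commutes with $G$ and is homogeneous near $L$. It carries the interiors of the disks to disjoint Lagrangian surfaces. By homogeneity, these close up along $L$ to smooth disks whose boundaries are the moving curves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
By Lemma~\ref{lem:flow}, we may assume that the curves are geodesics. Perform the equivariant surgery at the first orbit. By Lemmas~\ref{lem:opposed} and~\ref{lem:flow}, the new curves can again be made geodesics. Their configuration is tight, by nondegeneracy, so the process can be repeated.
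\end{proof}

\begin{theorem}\label{thm:main}
Let $\beta$, $\Sigma$ and $G$ be as in Theorem~\ref{thm:A}. For the action of Proposition~\ref{prop:action}, every seed obtained from $\Sigma$ by $G$-mutations comes from a $G$-invariant filling. Fillings for different seeds are not Hamiltonian isotopic. In the globally foldable case, they are at least as many as the seeds of the folded pattern.
\end{theorem}

\begin{proof}
The configuration in Proposition~\ref{prop:action} is nondegenerate, by Theorem~\ref{thm:known}(1). So Theorem~\ref{thm:equiv} applies. Theorem~\ref{thm:known}(2) identifies the seeds of the resulting fillings and distinguishes them. The last statement follows from Section~3.
\end{proof}

\begin{corollary}
Let the quiver of $\beta$ be a tripod that is not a Dynkin diagram. Let $G$ be a group permuting legs of equal length. Then $\Lambda_\beta$ has infinitely many pairwise non-Hamiltonian-isotopic fillings invariant under a single action of $G$.
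\end{corollary}

\begin{proof}
All orientations of a tree are mutation equivalent, so we may take for $\Sigma$ a bipartite seed. Mutating at all sources and then at all sinks is a sequence of $G$-mutations. Its iterates give infinitely many seeds \cite[Theorem~8.8]{FZ07}.
\end{proof}

\section{Lagrangian fillings of type $\dyn{BCFG}$}

Let $L$ be a filling with a basis $\{\gamma_i\}$ of $H_1(L;\Z)$ whose quiver has at least one arrow. A symplectic symmetry preserving $L$ acts on its toric chart $H^1(L;\C^*)$ through its action on homology. The cluster $\mathcal X$-coordinates are, up to sign, the holonomies along the $\gamma_i$. So we say that the symmetry \emph{induces} a quiver automorphism $\pi$ if it sends $[\gamma_i]$ to $[\gamma_{\pi(i)}]$ for all $i$.

\begin{proposition}\label{prop:lef}
A symplectic symmetry of finite order cannot induce a nontrivial quiver automorphism that fixes two vertices. For the action in Proposition~\ref{prop:action}, every $g\ne1$ that fixes two vertices is an antisymplectic involution.
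\end{proposition}

\begin{proof}
Let $g$ induce $\pi\ne1$, and let $f$ be the number of fixed vertices. The map $g|_L$ preserves a nonzero intersection form, so it preserves the orientation. It is nontrivial and has finite order. Hence its fixed points are isolated, lie in the interior, and have index one. The Lefschetz formula gives $1-f\ge0$.

Now let $g\ne1$ be an element of the action in Proposition~\ref{prop:action} that fixes two vertices. By \eqref{eq:sign} and the first statement, $\e(g)=-1$. Its square is symplectic and fixes two vertices, so $g^2=1$.
\end{proof}

\begin{theorem}\label{thm:BCFG}
\begin{enumerate}
\item For $n\ge2$, the link of type $\dyn A_{2n-1}$ has at least $\binom{2n}{n}$ fillings invariant under one symplectic involution. The link of type $\dyn D_4$ has at least $8$ fillings invariant under one symplectic action of $\Z/3\Z$.
\item For $n\ge3$, the link of type $\dyn D_{n+1}$ has at least $\binom{2n}{n}$ fillings invariant under one antisymplectic involution. The link of type $\dyn E_6$ has at least $105$.
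\item In the cases of \textup{(2)}, no symplectic involution induces the folding automorphism on an invariant filling.
\item A symplectic involution that preserves the oriented link of type $\dyn E_6$ has no invariant filling.
\end{enumerate}
\end{theorem}

\begin{proof}
The counts in (1) and (2) follow from Theorem~\ref{thm:main} and the table in Section~3. They recover the counts of \cite{ABL21,ABL22}.

For $\Z/3\Z$ the sign $\e$ is trivial. For $\dyn A_{2n-1}$, both the configuration and its reverse are in planar position, so they are isomorphic by Lemma~\ref{lem:planar}. The proof of Proposition~\ref{prop:action} then gives an action with $\e=1$. In the cases of (2), the folding automorphism fixes at least two vertices in every folded seed. Proposition~\ref{prop:lef} shows that our involution is antisymplectic, and it also proves (3).

For (4), suppose that $L$ is invariant under such an involution $g$. The link is the $(3,4)$-torus knot, so $L$ has genus three and one boundary component \cite{Cha10}. The restriction $g|_L$ preserves the orientation. It is not the identity, since otherwise $dg$ would be the identity along the Lagrangian $L$, and $g$ would be trivial.

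Let $h$ be the genus of $L/g$, and let $m$ be the number of fixed points on $L$. The Riemann--Hurwitz formula gives $-5=2(1-2h)-m$. So $m=7-4h\ge3$.

At each of these points, $dg=-1$ on the Lagrangian plane $TL$. A symplectic involution with this property equals $-1$ on the whole tangent space. So these points are isolated in the fixed set of $g$ in $\C^2$. But $g$ acts on a large closed ball, and its fixed set there is connected by Smith theory \cite[Chapter~III]{Bre72}. This gives $m\le1$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABL21} B.~H. An, Y.~Bae and E.~Lee, \emph{Lagrangian fillings for Legendrian links of finite type}, arXiv preprint, January 2021.

\bibitem{ABL22} B.~H. An, Y.~Bae and E.~Lee, \emph{Lagrangian fillings for Legendrian links of finite or affine Dynkin type}, arXiv:2201.00208.

\bibitem{Ang91} S.~Angenent, \emph{Parabolic equations for curves on surfaces. II}, Ann. of Math. 133 (1991), 171--215.

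\bibitem{Bre72} G.~Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{Cas22} R.~Casals, \emph{Lagrangian skeleta and plane curve singularities}, J. Fixed Point Theory Appl. 24 (2022); arXiv:2009.06737.

\bibitem{Cas26} R.~Casals, \emph{Algebraic and geometric aspects of Demazure weaves}, arXiv:2611.17155.

\bibitem{CG24} R.~Casals and H.~Gao, \emph{A Lagrangian filling for every cluster seed}, Invent. Math. 237 (2024); arXiv:2308.00043.

\bibitem{CZ22} R.~Casals and E.~Zaslow, \emph{Legendrian weaves: $N$-graph calculus, flag moduli and applications}, Geom. Topol. 26 (2022), 3589--3745.

\bibitem{Cha10} B.~Chantraine, \emph{Lagrangian concordance of Legendrian knots}, Algebr. Geom. Topol. 10 (2010), 63--85.

\bibitem{EP96} Y.~Eliashberg and L.~Polterovich, \emph{Local Lagrangian $2$-knots are trivial}, Ann. of Math. 144 (1996), 61--76.

\bibitem{FM12} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

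\bibitem{FWZ} S.~Fomin, L.~Williams and A.~Zelevinsky, \emph{Introduction to cluster algebras. Chapters 4--5}, arXiv:1707.07190.

\bibitem{FZ07} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras. IV. Coefficients}, Compos. Math. 143 (2007), 112--164.

\bibitem{Gra89} M.~Grayson, \emph{Shortening embedded curves}, Ann. of Math. 129 (1989), 71--111.

\bibitem{HS94} J.~Hass and P.~Scott, \emph{Shortening curves on surfaces}, Topology 33 (1994), 25--43.

\bibitem{Hug23} J.~Hughes, \emph{Weave-realizability for $D$-type}, Algebr. Geom. Topol. 23 (2023).

\bibitem{HR25} J.~Hughes and A.~Roy, \emph{Legendrian doubles, twist spuns, and clusters}, arXiv:2505.17901.

\bibitem{Ker83} S.~Kerckhoff, \emph{The Nielsen realization problem}, Ann. of Math. 117 (1983), 235--265.

\bibitem{STW16} V.~Shende, D.~Treumann and H.~Williams, \emph{On the combinatorics of exact Lagrangian surfaces}, arXiv:1603.07449.

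\bibitem{Tho25} B.~Thomson, \emph{The Legendrian Hopf link has exactly two Lagrangian fillings}, arXiv:2506.15111.

\bibitem{Yau17} M.-L. Yau, \emph{Surgery and isotopy of Lagrangian surfaces}, Proceedings of the Sixth International Congress of Chinese Mathematicians, Vol.~II, International Press, 2017.

\end{thebibliography}

\end{document}
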